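\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,microtype,tikz-cd,hyperref}
\usepackage[T1]{fontenc}
\usepackage[left=3.5cm,right=3.5cm,top=3.25cm,bottom=3.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}
\newcommand{\DGMod}{\mathsf{DGMod}\textrm{-}}
\newcommand{\DGComod}{\mathsf{DGComod}\textrm{-}}
\newcommand{\pcDGMod}{\mathsf{pcDGMod}\textrm{-}}

\title{Koszul duality of second kind via mapping cones}
\author{Claude}
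\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guan and Lazarev showed that dg modules over a curved dg algebra $A$ form a model category, compactly generated by the finitely generated twisted modules and Quillen equivalent to comodules over the extended bar construction of $A$. We give a short proof of this theorem. It needs neither resolutions nor a transfer of model structures, and it covers curved and non-augmented algebras from the outset. It rests on one observation: the twisted modules that come from comodules are closed under cones of arbitrary module maps.
\end{abstract}
\maketitle

\section{Introduction}

Koszul duality for modules, in the form given to it by Lef\`evre-Hasegawa \cite{Lef03} and Positselski \cite{Pos11}, identifies the derived category of a differential graded (dg) algebra with the coderived category of its bar construction. The bar construction is a conilpotent coalgebra. Replacing it by a cofree coalgebra, with no conilpotency condition, gives the extended bar construction of Anel and Joyal \cite{AJ13}.

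Guan and Lazarev \cite{GL21} found the corresponding duality for modules. For any curved dg algebra $A$ they constructed a model structure on dg $A$-modules whose weak equivalences are detected by the finitely generated twisted modules, and they proved that it is Quillen equivalent to Positselski's model structure on comodules over the extended bar construction. This theorem has since been used in global Koszul duality \cite{BL23}, and there are versions of it for bimodules \cite{GHLR} and for contramodules \cite{HR25}.

The argument in \cite{GL21} transfers the model structure from comodules to modules along an adjunction $G\dashv F$. It identifies the resulting weak equivalences by means of the compact generation of coderived categories, and then compares $FG$ with a bimodule resolution of a free pseudocompact algebra. It is written out for augmented dg algebras, with the curved case indicated afterwards.

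Here we prove the theorem, in all cases at once, by a different method. The functor $G$ sends a comodule $V$ to the free module $V\otimes A$ with a twisted differential. Cofreeness implies that every locally finite differential on $V\otimes A$ arises in this way. Hence, although $G$ is not full in general,
\begin{quote}
\emph{the cone of any module map $GV\to GW$ is again of the form $GE$.}
\end{quote}
We use this twice. Applied to the attaching map of a cell, it shows that the counit $GFM\to M$ is an acyclic fibration. Applied to a contraction of $GV$, it produces a null-homotopic embedding of $V$ with contractible cokernel, which forces $V$ to be coacyclic. The Quillen equivalence is a formal consequence of these two facts.

Several ingredients are known, and we include their proofs for completeness. The description of finite-dimensional comodules by twisted modules amounts to the representability of Maurer--Cartan elements \cite{AJ13,GL21}, and is implicit in \cite[Lemma 3.8]{GL21}. That twisted complexes are closed under cones goes back to Bondal and Kapranov \cite{BK91}. Our construction of the model structure is Hovey's argument for chain complexes \cite[Section 2.3]{Hov99}, which Nicol\'as extended to Frobenius categories \cite[Sections 3.1--3.2]{Nic08}. What appears to be new is the derivation of the duality from closure under cones, in Lemmas \ref{counit} and \ref{reflect}.

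\subsection{Notation and conventions}\label{conventions}

We work over a field $k$. Vector spaces and their subspaces are $\mathbb Z$-graded, $(\Sigma V)^i=V^{i+1}$, and the Koszul sign rule is in force. A \emph{curved dg algebra} $(A,d,h)$ is a graded algebra with $1\ne0$, a derivation $d$ of degree $1$ and an element $h\in A^2$ such that $d^2=[h,-]$ and $dh=0$. The differential of a dg $A$-module satisfies the Leibniz rule, together with $d^2m=hm$ for left modules and $d^2m=-mh$ for right modules. We write $\DGMod A$ for the category of right dg $A$-modules, and $\Hom_A(M,N)$ for the complex of $A$-linear maps. Morphisms are the cocycles of degree $0$ in this complex.

The cone of a morphism $\varphi\colon M\to N$ is $\cone(\varphi)=N\oplus\Sigma M$, with differential $d(n,sm)=(dn+\varphi m,-s\,dm)$. We put $KM=\cone(\id_M)$, which is contractible, and denote the inclusion by $\iota_M\colon M\to KM$. The following facts are immediate from the definition.
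\begin{enumerate}
\item[(a)] A morphism $KM\to N$ is the same as an element $u\in\Hom_A(M,N)$ of degree $-1$. Its restriction to $M$ is $du$.
\item[(b)] The inclusion $N\to\cone(\varphi)$ is the pushout of $\iota_M$ along $\varphi$. Any injective morphism $N\to L$ that splits as a map of graded modules has this form, with $M=\Sigma^{-1}(L/N)$.
\end{enumerate}

Pseudocompact vector spaces, algebras and modules are the duals of discrete vector spaces, coalgebras and comodules. Maps between them are continuous, and $P^*$ denotes the continuous dual of a pseudocompact space $P$. For a discrete space $U$, we write $P\otimes U$ for the completed tensor product $\Hom(P^*,U)$.

Let $B$ be a pseudocompact curved dg algebra. We regard a right dg $B^*$-comodule as a left dg $B$-module which is the union of its finite-dimensional continuous dg submodules. (A graded comodule is a union of finite-dimensional subcomodules $U$, and each $U+dU$ is a dg subcomodule.) Duality $V\mapsto V^*$ is an anti-equivalence from the category $\DGComod B^*$ of these comodules to the category $\pcDGMod B$ of pseudocompact right dg $B$-modules used in \cite{GL21}. We work with comodules, so that all functors are covariant.

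\section{Extended bar construction}

Fix a curved dg algebra $(A,d,h)$ and a decomposition $A=k\oplus\bar A$ of graded vector spaces. If $A$ is augmented, we take $\bar A$ to be the augmentation ideal.

Let $B=\check T\Sigma^{-1}\bar A^*$ be the pseudocompact algebra dual to the cofree graded coalgebra on $\Sigma\bar A$; see \cite[Section 6.4]{Swe69} and \cite{AJ13}. The universal map $B^*\to\Sigma\bar A$ is an element $\xi\in(B\otimes\bar A)^1$.

\begin{prop}\label{free}\hfill
\begin{enumerate}
\item For a pseudocompact graded algebra $R$, the map $\rho\mapsto(\rho\otimes1)\xi$ is a bijection from homomorphisms $B\to R$ to $(R\otimes\bar A)^1$.
\item For a pseudocompact $B$-bimodule $P$, the map $\partial\mapsto(\partial\otimes1)\xi$ is a bijection from derivations $B\to P$ of degree $n$ to $(P\otimes\bar A)^{n+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Elements of $(R\otimes\bar A)^1$ are linear maps $R^*\to\Sigma\bar A$ of degree $0$, so (1) is the definition of cofreeness. For (2), apply (1) to the square-zero extension $R=B\oplus\Sigma^nP$ and to those homomorphisms whose first component is the identity.
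\end{proof}

\begin{prop}\label{bar}
There is a unique pair consisting of a derivation $d_B$ of $B$ of degree $1$ and an element $h_B\in B^2$ for which the Maurer--Cartan equation
\begin{equation}\label{MC}
h_B\otimes1+(d_B\otimes1)\xi+1\otimes h+(1\otimes d)\xi+\xi^2=0
\end{equation}
holds in $B\otimes A$. The triple $(B,d_B,h_B)$ is a pseudocompact curved dg algebra.
\end{prop}

\begin{proof}
The first two terms of \eqref{MC} lie in the two summands of $B\otimes A=B\oplus(B\otimes\bar A)$, and the other terms do not involve $d_B$ or $h_B$. Existence and uniqueness therefore follow from Proposition \ref{free}(2).

Put $\delta=d_B\otimes1+1\otimes d$ and $\theta=h_B\otimes1+1\otimes h$, so that \eqref{MC} reads $\theta+\delta\xi+\xi^2=0$. Applying $\delta$ and substituting $\delta\xi=-\theta-\xi^2$ gives $\delta\theta+\delta^2\xi-[\theta,\xi]=0$. As $dh=0$ and $d^2=[h,-]$, this says that
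\[
d_Bh_B\otimes1+\bigl((d_B^2-[h_B,-])\otimes1\bigr)\xi=0.
\]
The two summands vanish separately. Thus $d_Bh_B=0$, and $d_B^2=[h_B,-]$ by Proposition \ref{free}(2).
\end{proof}

\begin{defn}
The \emph{extended bar construction} of $A$ is $\check BA=(B,d_B,h_B)$. From now on, \emph{comodule} means an object of $\DGComod B^*$.
\end{defn}

\begin{rem}\label{cases}
In \cite{GL21} the differential and curvature of $\check BA$ are given by formulas under which the canonical element is Maurer--Cartan. By the uniqueness in Proposition \ref{bar}, the two definitions agree.

If $A$ is augmented, then the last three terms of \eqref{MC} lie in $B\otimes\bar A$, so $h_B=0$. If $h=0$, let $\rho\colon B\to k$ be the homomorphism with $(\rho\otimes1)\xi=0$. Applying $\rho\otimes1$ to \eqref{MC} gives $\rho(h_B)=0$ and $\rho d_B=0$, so $\check BA$ is augmented. This accounts for the four cases of \cite[Theorem 4.7]{GL21}, which we shall not need to distinguish.
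\end{rem}

\section{Koszul duality for modules}

\subsection{Comodules as twisted modules}

A \emph{twisted module} is a dg $A$-module whose underlying graded module is $V\otimes A$ for some vector space $V$. It is \emph{finitely generated} if $V$ is finite-dimensional.

\begin{defn}
For a comodule $V$, let $GV$ be the twisted module $V\otimes A$ with differential
\[
d_V\otimes1+1\otimes d+\xi,
\]
where $\xi\in B\otimes A$ acts on the left. For a morphism $f$, put $Gf=f\otimes1$.
\end{defn}

By \cite[Section 6.2]{Pos11}, this construction, which makes sense for any Maurer--Cartan element, is a dg functor and belongs to an adjunction
\[
G\colon\DGComod B^*\rightleftarrows\DGMod A:F .
\]
Here $FM$ is the comodule dual to $M^*\otimes B$ with its differential twisted by $\xi$. Under $V\mapsto V^*$ these become the functors of \cite[Definition 3.3]{GL21}. We use nothing about $F$ except that it is right adjoint to $G$. Clearly $G$ is exact and commutes with shifts, cones and direct sums.

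Call a twisted module $(V\otimes A,D)$ \emph{locally finite} if $V$ is the union of finite-dimensional subspaces $U$ with $D(U\otimes A)\subset U\otimes A$.

\begin{prop}\label{dictionary}\hfill
\begin{enumerate}
\item A linear map $f\colon V\to W$ of degree $0$ between comodules is a morphism of comodules if and only if $f\otimes1\colon GV\to GW$ commutes with the differentials.
\item For any vector space $V$, the functor $G$ gives a bijection between comodule structures on $V$ and differentials making $V\otimes A$ a locally finite twisted module.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we may assume that $V$ and $W$ are finite-dimensional, since $f$ maps each finite-dimensional subcomodule into another. Let $\rho_V,\rho_W$ be the actions of $B$. The commutator of the differentials with $f\otimes1$ is
\[
(d_Wf-fd_V)\otimes1+(\partial\otimes1)\xi\ \in\ \Hom(V,W)\otimes(k\oplus\bar A),
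\]
where $\partial$ is the derivation $b\mapsto\rho_W(b)f-f\rho_V(b)$. By Proposition \ref{free}(2), it vanishes exactly when $f$ commutes with the differentials and with the actions.

For (2), suppose first that $V$ is finite-dimensional. An operator $D$ of degree $1$ on $V\otimes A$ satisfying the Leibniz rule is uniquely of the form $1\otimes d+x$ with $x\in(\End V\otimes A)^1$. By Proposition \ref{free}(1),
\[
x=d_V\otimes1+(\rho\otimes1)\xi
\]
for a unique $d_V\in(\End V)^1$ and a unique homomorphism $\rho\colon B\to\End V$. We have $D^2m+mh=\Theta m$, where $\Theta=1\otimes h+(1\otimes d)(x)+x^2$. Expanding $\Theta$ and subtracting the image of \eqref{MC} under $\rho\otimes1$, we find
\[
\Theta=\bigl(d_V^2-\rho(h_B)\bigr)\otimes1+(\partial\otimes1)\xi,
\]
where now $\partial$ is the derivation $b\mapsto[d_V,\rho(b)]-\rho(d_Bb)$. So $D$ makes $V\otimes A$ a dg module exactly when $d_V^2=\rho(h_B)$ and $\partial=0$. These are the axioms for $(V,\rho,d_V)$ to be a left dg $B$-module.

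In general, $GV$ is locally finite because $V$ is the union of its finite-dimensional subcomodules. Conversely, let $D$ be a locally finite differential. The finite-dimensional subspaces $U$ with $D(U\otimes A)\subset U\otimes A$ form a directed family, and each is a comodule by the case just treated. The inclusions between them are morphisms by (1). Hence $V$ is a comodule, and $GV=(V\otimes A,D)$. Uniqueness is (1) with $f=\id$.
\end{proof}

\begin{lem}\label{cones}
Let $V$ and $W$ be comodules, and let $\varphi\colon GV\to GW$ be any morphism of dg $A$-modules. Then $W\oplus\Sigma V$ carries a comodule structure $E(\varphi)$ with $GE(\varphi)=\cone(\varphi)$, and
\[
0\to W\xrightarrow{\ j\ }E(\varphi)\to\Sigma V\to0
\]
is an exact sequence of comodules.
\end{lem}

\begin{proof}
If $V'\subset V$ is a finite-dimensional subcomodule, then $\varphi(GV')\subset GW'$ for every sufficiently large finite-dimensional subcomodule $W'\subset W$. The differential of the cone then preserves $(W'\oplus\Sigma V')\otimes A$. So the cone is locally finite, and Proposition \ref{dictionary} applies.
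\end{proof}

\begin{exmp}
Let $A=k[x]/x^2$ with $|x|=1$ and $d=h=0$. A comodule concentrated in degree $0$ is a vector space $V$ with a locally finite endomorphism $t$, and $GV$ has differential $t\otimes x$. Take $V=k$ and $t=\lambda$. Multiplication by $x$ is a morphism $\varphi\colon G\Sigma^{-1}V\to GV$ which does not come from a map of comodules, and $E(\varphi)$ is the Jordan block of size two with eigenvalue $\lambda$.
\end{exmp}

\subsection{Model category structures}

A comodule is \emph{coacyclic} if it belongs to the smallest triangulated subcategory of the homotopy category of comodules that is closed under direct sums and contains the totalisations of all short exact sequences. The model structure on comodules is the following one, which exists over any curved dg coalgebra.

\begin{thm}[{\cite[Theorem 8.2]{Pos11}}]\label{comodel}
Comodules form a model category in which the weak equivalences are the morphisms with coacyclic cone, the cofibrations are the injections, and the fibrations are the surjections whose kernel is injective as a graded comodule.
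\end{thm}

The first half of the theorem of Guan and Lazarev \cite[Theorems 3.7 and 4.6]{GL21} reads as follows.

\begin{thm}\label{model}
For any curved dg algebra $A$, the category $\DGMod A$ has a cofibrantly generated model structure in which
\begin{enumerate}
\item the weak equivalences are the morphisms $p$ such that $\Hom_A(T,p)$ is a quasi-isomorphism for every finitely generated twisted module $T$;
\item the fibrations are the surjections;
\item the cofibrations are the morphisms with the left lifting property against acyclic fibrations.
\end{enumerate}
The functor $G$ preserves cofibrations and weak equivalences, so $G\dashv F$ is a Quillen pair.
\end{thm}

We use the standard criterion \cite[Theorem 2.1.19]{Hov99} in the following form. For a set of maps $\mathcal I$, write $\mathcal I\text{-inj}$ for the class of maps with the right lifting property against $\mathcal I$.

\begin{thm*}[Recognition principle]
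In a complete and cocomplete category, let $\mathcal W$ be a class of maps that contains the identities, is closed under retracts and has the two-out-of-three property. Let $\mathcal I$ and $\mathcal J$ be sets of maps with small domains. Suppose that $\mathcal I\text{-}\mathrm{inj}=\mathcal W\cap\mathcal J\text{-}\mathrm{inj}$, and that transfinite composites of pushouts of maps in $\mathcal J$ lie in $\mathcal W$. Then $\mathcal I$ and $\mathcal J$ are the generating cofibrations and generating acyclic cofibrations of a model structure with weak equivalences $\mathcal W$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{model}]
Let $T$ run over the finitely generated twisted modules, up to isomorphism. They are small and closed under shifts. There is a nonzero one, namely $eA\oplus e'A$ with $De=e'$ and $De'=-eh$. Put
\[
\mathcal I=\{\iota_T\colon T\to KT\},\qquad\mathcal J=\{0\to KT\}.
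\]
By \ref{conventions}(a), a morphism $p$ lies in $\mathcal J\text{-inj}$ if and only if every $\Hom_A(T,p)$ is surjective, that is, if and only if $p$ is surjective. Likewise, $p$ lies in $\mathcal I\text{-inj}$ if and only if each map of complexes $q=\Hom_A(T,p)$ has the following property: whenever $dx=0$ and $qx=dy$, there is a $z$ with $dz=x$ and $qz=y$. This property characterises surjective quasi-isomorphisms \cite[Proposition 2.3.5]{Hov99}. Finally, a transfinite composite of pushouts of maps in $\mathcal J$ has the form $M\to M\oplus\bigoplus_\alpha KT_\alpha$, and so is a homotopy equivalence. The recognition principle now gives the model structure.

An inclusion of comodules $W\subset V$ is a transfinite composite of inclusions with finite-dimensional cokernels: adjoin the finite-dimensional subcomodules of $V$ one at a time. By \ref{conventions}(b), $G$ sends each of these inclusions to a pushout of a map in $\mathcal I$. Since $G$ preserves colimits, $GW\to GV$ is a cofibration.

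Next, $G$ sends a short exact sequence of comodules to one that splits as a sequence of graded $A$-modules, and the totalisation of such a sequence is contractible. The comodules $V$ with $GV$ contractible form a triangulated subcategory closed under direct sums, so they include all coacyclic comodules. Hence $G$ sends weak equivalences to homotopy equivalences.
\end{proof}

\subsection{The Quillen equivalence}

The second half of the theorem is \cite[Theorems 3.10 and 4.7]{GL21}.

\begin{thm}\label{main}
Let $A$ be any curved dg algebra.
\begin{enumerate}
\item The counit $\varepsilon\colon GFM\to M$ is a weak equivalence for every dg $A$-module $M$.
\item The unit $V\to FGV$ is a weak equivalence for every comodule $V$.
\item Both $F$ and $G$ preserve and reflect weak equivalences.
\end{enumerate}
The adjunction $G\dashv F$ is a Quillen equivalence. Dually, it is a Quillen anti-equivalence between $\pcDGMod\check BA$ and $\DGMod A$.
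\end{thm}

The proof consists of two applications of Lemma \ref{cones}.

\begin{lem}\label{counit}
The counit $\varepsilon\colon GFM\to M$ is an acyclic fibration.
\end{lem}

\begin{proof}
We must find a lift in any commutative square
\[
\begin{tikzcd}
T\ar[r,"\varphi"]\ar[d,"\iota_T"']&GFM\ar[d,"\varepsilon"]\\
KT\ar[r,"u"']&M
\end{tikzcd}
\]
with $T$ a finitely generated twisted module. By Proposition \ref{dictionary}, $T$ lies in the image of $G$. So the pushout of $\iota_T$ along $\varphi$ is $Gj\colon GFM\to GE(\varphi)$, and the square defines a morphism $g\colon GE(\varphi)\to M$ with $g\circ Gj=\varepsilon$.

Let $r\colon E(\varphi)\to FM$ be adjoint to $g$, so that $g=\varepsilon\circ Gr$. Then $rj$ is adjoint to $g\circ Gj=\varepsilon$, whence $rj=\id$. The composite
\[
KT\longrightarrow GE(\varphi)\xrightarrow{\ Gr\ }GFM
\]
restricts to $Gr\circ Gj\circ\varphi=\varphi$ on $T$, and its composite with $\varepsilon$ is $u$. It is the required lift.
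\end{proof}

\begin{lem}\label{reflect}
If $GV\to0$ is a weak equivalence, then the comodule $V$ is coacyclic.
\end{lem}

\begin{proof}
Since $G\iota_V$ is a cofibration and $GV\to0$ is an acyclic fibration, there is a morphism $\psi\colon GKV\to GV$ with $\psi\circ G\iota_V=\id$. Consider the exact sequence
\[
0\to V\xrightarrow{\ j\ }E(\psi)\to\Sigma KV\to0 .
\]
Its totalisation is coacyclic and its last term is contractible, so $\cone(j)$ is coacyclic.

On the other hand, the equation $\psi\circ G\iota_V=\id$ says that the linear map
\[
\id\oplus\Sigma\iota_V\colon\ KV=V\oplus\Sigma V\longrightarrow V\oplus\Sigma KV=E(\psi)
\]
induces a morphism $\cone(\id_{GV})\to\cone(\psi)$. By Proposition \ref{dictionary}(1), it is a morphism of comodules. Thus $j$ factors through $KV$ and is null-homotopic, and therefore $\cone(j)\cong E(\psi)\oplus\Sigma V$. A direct summand of a coacyclic comodule is coacyclic, because weak equivalences are closed under retracts. Hence $V$ is coacyclic.
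\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Lemma \ref{counit}. The functor $G$ preserves weak equivalences by Theorem \ref{model}. It reflects them by Lemma \ref{reflect}, applied to cones.

A morphism $f\colon V\to FM$ has adjoint $\varepsilon\circ Gf\colon GV\to M$. By what we have just shown, one of these is a weak equivalence if and only if the other is. Thus $G\dashv F$ is a Quillen equivalence, and taking for $f$ the adjoint of $\id_{GV}$ gives (2).

Finally, let $p$ be a morphism of modules. Since $p\circ\varepsilon=\varepsilon\circ GFp$, it is a weak equivalence if and only if $GFp$ is one, and hence if and only if $Fp$ is one. This completes the proof of (3).
\end{proof}

\begin{cor}\label{compact}
The homotopy category $D^{\mathrm{II}}_c(A)$ of the model category $\DGMod A$ is a triangulated category compactly generated by the finitely generated twisted modules. Its compact objects are the retracts of these modules in $D^{\mathrm{II}}_c(A)$.
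\end{cor}

\begin{proof}
The category $D^{\mathrm{II}}_c(A)$ is the Verdier quotient of the category of dg modules up to homotopy by the modules $N$ for which all the complexes $\Hom_A(T,N)$ are acyclic. So morphisms $T\to M$ in $D^{\mathrm{II}}_c(A)$ are given by $H^0\Hom_A(T,M)$, and the modules $T$ detect zero objects. Since $\Hom_A(T,-)$ commutes with direct sums, direct sums descend to the quotient and each $T$ is compact. In a compactly generated triangulated category, the compact objects form the thick subcategory generated by any set of compact generators \cite[Lemma 2.2]{Nee92}. The last assertion follows, as the modules $T$ are closed under shifts and cones.
\end{proof}

\subsection{Comparison with the original proof}

Two facts on which the argument of \cite{GL21} is built are consequences of ours.

First, the model structure on $\DGMod A$ is the one transferred along $F$. We have seen that $F$ preserves and reflects weak equivalences, and as a right Quillen functor it preserves fibrations. If $Fp$ is a fibration, then $p\circ\varepsilon=\varepsilon\circ GFp$ is surjective by Lemma \ref{counit}, so $p$ is a fibration.

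Secondly, the finite-dimensional comodules compactly generate the coderived category of $B^*$. Indeed, the equivalence $G$ matches them with the finitely generated twisted modules, and Corollary \ref{compact} applies.

The remaining ingredient of \cite{GL21}, the bimodule resolution of $\check BA$, plays no part here. Its role is taken by the single short exact sequence in the proof of Lemma \ref{reflect}.

\end{document}
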